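\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{exa}[thm]{Example}
\newtheorem*{remarkintro}{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fB}{\mathfrak{B}}
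\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sZ}{\mathsf{Z}}

\title{The universal factorizing family of $\bA_n$-schobers is braided}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the locally stable monoidal $(\infty,2)$-category freely generated
by a factorizing family of $\bA_n$-schobers, framed or not, is $\EE_2$-monoidal,
with the higher twists as braiding. Its Grothendieck category is the braided
category of Kapranov--Schechtman that governs graded bialgebras and perverse
sheaves on symmetric products. This confirms an expectation of
Dyckerhoff--Wedrich. The main tool is a categorical Mackey formula, which we show
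to be equivalent to their far-commutativity and defect vanishing axioms.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\fB$ be the $\mathbb Z$-linear braided monoidal category freely generated by
a graded bialgebra $(\mathbf a_n)_{n\ge0}$ with $\mathbf a_0=\mathbf 1$. Its
objects are the compositions of natural numbers. Kapranov and Schechtman
\cite[Theorem 1.3]{KS} proved that, over a field, the representations of its
degree $N$ part are the perverse sheaves on $\operatorname{Sym}^N(\mathbb C)$
constructible for the discriminant stratification.

Dyckerhoff and Wedrich \cite{DW} categorified these representations. An
$\bA_n$-schober is a cube of stable $\infty$-categories, indexed by the
compositions of $n+1$, whose functors have adjoints. Certain total fibers built
from these adjoints must vanish, and others, the higher twists $T_{ab}$, must be
invertible. The main theorem of \cite{DW} says that singular Soergel bimodules
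form a factorizing family of framed schobers. In that family the twists are
Rickard complexes, and they take the place of the braiding in a categorified
bialgebra relation \cite[Theorems 5.15 and 5.23]{DW}.

The schober axioms do not mention a braiding. Nevertheless, \cite[\S1.4]{DW}
speculates that a factorizing family of framed schobers freely generates an
$\EE_2$-monoidal $(\infty,2)$-category, a ``colored 2PROB'' categorifying $\fB$.
We prove this, with and without framings.

\begin{theoremintro}[Theorems \ref{thm:braided} and \ref{thm:K0}]
There is a locally stable $\EE_2$-monoidal $(\infty,2)$-category $\fP$, with a
monoidal functor $\Comp\to\fP$ from the category of compositions, such that:
\begin{enumerate}[itemsep=0pt]
\item For every locally stable monoidal $(\infty,2)$-category $\cV$, restriction
identifies the space of exact monoidal functors $\fP\to\cV$ with the space of
factorizing families of $\bA_n$-schobers in $\cV$.
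\item The braiding $a\otimes b\to b\otimes a$ is the higher twist $T_{ab}$.
\item Taking Grothendieck groups of hom-categories gives an isomorphism of braided
monoidal categories $\fB\cong K_0(\fP)$.
\end{enumerate}
There is a $\fP^{\fr}$ with the same three properties for families of framed
schobers.
\end{theoremintro}

Every factorizing family, the Soergel family included, is therefore the image of
a categorified graded bialgebra whose twists satisfy all the coherence laws of a
braiding.

\subsection{Approach via Mackey filtrations}

Write $\Delta$ for the functors of a schober and $\mu$ for their adjoints. The
first step extends the bialgebra relation of \cite[Theorem 3.23]{DW} from
compositions with two parts to all compositions, and provides a converse.

\begin{theoremintro}[Corollary \ref{cor:filtration} and Proposition \ref{prop:criterion}]
Let $X$ be an $\bA_{N-1}$-schober and let $\lambda,\nu$ be compositions of $N$.
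The composite $\Delta\mu\colon X_\lambda\to X_N\to X_\nu$ has a canonical
filtration indexed by the Bruhat poset of matrices with column sums $\lambda$ and
row sums $\nu$. Each subquotient has the form $\mu\circ T\circ\Delta$, where $T$
is a composite of higher twists. Conversely, a cube with a compatible system of
such filtrations satisfies far-commutativity and defect vanishing.
\end{theoremintro}

The filtration comes from comparing the free $2$-category with adjoints to a
$2$-category of double cosets. Its subquotients exist already before
stabilization, as presheaves with values $*$ and $S^0$, and there they have no
automorphisms. This rigidity supplies all higher coherences, provided that only
braids in which two strands cross at most once are involved. The complete graph
operad is a model of $\EE_2$ that involves no other braids.

\subsection{Relation to earlier work}

The closest precedent is the $\EE_2$-monoidal structure on complexes of ordinary
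Soergel bimodules in \cite{LMGRSW}. There, too, coherences follow from a
truncatedness property, obtained from a fiber functor that is not available for
$\fP$. That a Hopf algebra determines its own braiding is an observation of
Schauenburg \cite{Sch}, and the use of permutation braids to control coherence
goes back to Deligne \cite{De}. Framed $\bA_2$-schobers were found independently
by Anno and Logvinenko \cite{AL}, and van de Kreeke \cite{vdK} verified the
axioms for nil-Hecke algebras. The decomposition of Beck--Chevalley cubes in
Lemma \ref{lem:cube} is the one of \cite[Example 3.19]{DW}.

\begin{remarkintro}
Property (1) applies in particular when $\cV$ is $\EE_2$-monoidal. The axioms do
not refer to the braiding of $\cV$, so the classifying functor is only asserted to
be monoidal. A braided structure on it is an additional datum. We do not address
the half-balancing suggested in \cite[Remark 3.28]{DW}.
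\end{remarkintro}

\section{Schobers in a locally stable 2-category}

\subsection{Conventions}

From now on, $2$-category means $(\infty,2)$-category. A $2$-category is
\emph{locally pointed} if its hom-categories are pointed and have finite
colimits, which composition preserves in each variable. It is \emph{locally
stable} if they are moreover stable. A functor is \emph{exact} if it preserves
finite colimits in hom-categories. Tensor products are required to be exact in
each variable. For change of enrichment and colimits of enriched categories we
refer to \cite{GH}.

We reverse the $2$-morphisms of \cite{DW}. Thus $\Delta$ has a \emph{left} adjoint
$\mu$, and defects are total \emph{cofibers}. Reversing $2$-morphisms preserves
local stability and $\EE_2$-structures, so the main theorem is unaffected.

Let $S$ be the set of simple transpositions of $W=S_N$. We identify a composition
of $N$ with the subset $I\subseteq S$ that generates its Young subgroup $W_I$, and
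we call its parts \emph{blocks}. The longest element of $W_I$ is $w_I$. The poset
$\Comp=\coprod_N\Comp(N)$ has an arrow $\Delta\colon I\to J$ whenever
$J\subseteq I$, and it is monoidal under concatenation. We omit sources and
targets of $\Delta$ and $\mu$ when the context determines them.

Let $\sZ$ be obtained from $\Comp$ by freely adjoining left adjoints to all
arrows. By \cite{RV}, a functor $\sZ\to\cV$ is the same as a diagram
$\Comp\to\cV$ whose arrows have left adjoints. Explicit models of such
$2$-categories are studied in \cite{RR,Ab}, but we need none. Recall that a
natural transformation has a left adjoint if and only if its components do and
the mates of its naturality squares are invertible; see \cite{AGH}. In particular,
transformations of functors on $\sZ$ are those transformations on $\Comp$ that
commute with $\mu$. Exchanging $\Delta$ and $\mu$ defines an equivalence of $\sZ$
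that reverses $1$-morphisms. We call it \emph{transposition}.

Let $\cF(I,J)$ be the category of finite pointed presheaves on $\sZ(I,J)$, that
is, the closure of the representables under finite colimits. Under Day
convolution, $\cF$ is the free locally pointed $2$-category on $\sZ$. We use the
same letter for a diagram with adjoints and for its exact extension to $\cF$.

\subsection{The axioms}\label{sec:axioms}

Fix $K\subseteq S$ and $s,t\in K$, and put $I=K\setminus\{s\}$ and
$J=K\setminus\{t\}$. We define an object $\Theta(K,s,t)$ of $\cF(I,J)$.

If $s$ and $t$ lie in different blocks of $K$, it is the cofiber of the
Beck--Chevalley map $\mu\Delta\to\Delta\mu$.

Otherwise $s$ and $t$ cut one block into parts $(a,b)$ and $(c,d)$, respectively.
List the nonnegative solutions of
\[
a=i+j,\qquad b=k+l,\qquad c=i+k,\qquad d=j+l
\]
by increasing $j$ as $(i_r,j_r,k_r,l_r)$, for $0\le r\le m=\min(a,b,c,d)$. Let
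$K_r$ be obtained from $K$ by cutting the block into $(i_r,\,j_r+k_r,\,l_r)$,
zeros omitted. Put $E=\{r\ge1: K_r\ne K\}$. This is $\{1,\dots,m-1\}$ if $a=d$,
and $\{1,\dots,m\}$ otherwise. The bifactorization cube of
\cite[Definition 3.14]{DW} is spanned at $K$ by $I$, $J$ and the $K_r$ with
$r\in E$; compare \cite[Examples 3.18 and 3.19]{DW}. For $A\subseteq E$ put
$K_A=K\cap\bigcap_{r\in A}K_r$. The associated Beck--Chevalley cube has the
vertices
\begin{equation}\label{eq:cube}
Y_A\colon I\xrightarrow{\Delta}I\cap K_A\xrightarrow{\mu}K_A
\xrightarrow{\Delta}J\cap K_A\xrightarrow{\mu}J,
\qquad
Y'_A\colon I\xrightarrow{\Delta}I\cap J\cap K_A\xrightarrow{\mu}J .
\end{equation}
Its edges go from $Y'_A$ to $Y_A$ and towards smaller $A$. We let
$\Theta(K,s,t)$ be its total cofiber.

We call $\Theta(K,s,t)$ a \emph{twist} if $s,t$ lie in one block and $a=d$, and a
\emph{defect} in all other cases. The \emph{cotwist} of a block of $K$ is the
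total fiber of the cube of composites $\mu\Delta\colon K\to K'\to K$, where $K'$
runs over the refinements of that block. Unrolling the recursion in
\cite[Definitions 3.17, 3.27 and 4.1]{DW} gives the following.

\begin{defi}
Let $\cV$ be locally stable. An \emph{$\bA_{N-1}$-schober} in $\cV$ is a diagram
$X\colon\Comp(N)\to\cV$ with left adjoints that sends all defects to zero and all
twists to equivalences. It is \emph{framed} if all cotwists are equivalences. If
$\cV$ is monoidal, a \emph{factorizing family} is a monoidal functor
$\Comp\to\cV$ that is a schober in each degree.
\end{defi}

\begin{construction}
Let $\fP$ be obtained from $\cF$ by stabilizing the hom-categories, killing the
defects and inverting the twists. Let $\fP^{\fr}$ be obtained by also inverting
the cotwists. These operations are pushouts of locally stable $2$-categories along
epimorphisms. So an exact functor $\fP\to\cV$ is the same as a schober in each
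degree, and likewise for $\fP^{\fr}$. No monoidal structure has been specified
yet.
\end{construction}

\begin{lemma}\label{lem:multi}
Let $\mathcal U$ be obtained from $\cF$, or from its stabilization, by forcing
some $1$-morphisms and $2$-morphisms to be invertible. Let $\cV$ be locally
pointed, respectively locally stable. The functors
$[m]\times\mathcal U^k\to\cV$ that are exact in each variable form a union of
components of $\Map([m]\times\Comp^k,\cV)$. A functor $G$ lies in this union if
and only if:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item it extends to $\mathcal U$ in each variable when the others are fixed;
\item for $\Delta$ in one variable and an arrow $g$ in another variable, possibly
$[m]$, the mate $\mu\,G(g)\to G(g)\,\mu$ is invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend one variable at a time, with values in a functor $2$-category. There,
colimits and invertibility are detected pointwise, and (ii) is the condition for
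pointwise adjoints to be adjoints. Left adjoints in two different variables
commute because the corresponding $\Delta$'s do.
\end{proof}

\section{Standard morphisms}

\subsection{Double cosets}

Write $*$ for the Demazure product on $W$, and $L(x)$ for the left descent set of
$x$. A \emph{cell} from $I$ to $J$ is a double coset in $W_J\backslash W/W_I$. We
denote it by $M=(J,x)$, where $x$ is its longest element, so that
$J\subseteq L(x)$. Equivalently, $M$ is a matrix of nonnegative integers with
column sums $I$ and row sums $J$. Cells form a poset $\sD(I,J)$ under the Bruhat
order. With composition $*$ and identities $w_I$ we obtain a $2$-category $\sD$,
whose underlying category is the singular Coxeter monoid of \cite{EK}. For
$J\subseteq I$, the element $w_I$ defines adjoint morphisms $\mu\dashv\Delta$.
This gives a functor $\sZ\to\sD$.

Splitting each row of $M$ into its nonzero entries, read from left to right,
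gives the \emph{left core} $M^l\in\sD(I,K_M)$. We say that $M$ is a left core if
$M=M^l$, that is, if $W_JxW_I=xW_I$. The \emph{right core} $M^r$ is defined with
columns. We use the following standard facts on parabolic double cosets; see
\cite[Chapter 2]{BB} and \cite[\S2.1]{GP}.

\begin{enumerate}[label=(D\arabic*)]
\item For $J'\subseteq J$, the projection $\mu*-\colon\sD(I,J')\to\sD(I,J)$ has a
left adjoint. It sends a cell to the subcell containing its shortest element.
\item For $M\in\sD(I,J)$ and $J'\subseteq J$, the map $z\mapsto z*M^l$ is an
isomorphism from the poset of cells of $\sD(K_M,J')$ contained in $W_J$ onto the
poset of cells of $\sD(I,J')$ contained in $M$. It preserves left descents in $J$
and the property of being a left core. (It is induced by the $W_J$-equivariant
isomorphism of Bruhat posets $W_J/W_{K_M}\cong M/W_I$.)
\item If $x\ne w_I$, then $(L(x),x)$ is not a left core. (The shortest element of
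$xW_I$ has a left descent.)
\end{enumerate}

Let $\cD$ be the $2$-category of finite pointed presheaves on the posets
$\sD(I,J)$, with Day convolution $*$. For a convex set $U$ of cells, let $1_U$ be
the presheaf with value $S^0$ on $U$ and the base point elsewhere. We write
$y_x=1_{\le x}$ for the representables, and $\delta_M=1_{\{M\}}$.

\begin{lemma}\label{lem:conv}
Let $M\in\sD(I,J)$, and let $z$ be a cell in $W_J$ with source $K_M$. Then
$y_z*\delta_{M^l}$ is the quotient of $y_{z*M^l}$ supported on the cells contained
in $M$. Consequently $\delta_z*\delta_{M^l}\simeq\delta_{z*M^l}$.
\end{lemma}
\begin{proof}
The map $z*-$ is a composite of maps $\Delta*-$ and $\mu*-$ between subsets of
$J$. By (D1) it has a left adjoint $\ell$ that commutes with the projections to
$\sD(I,J)$. Hence $y_z*F=F\circ\ell$ for every presheaf $F$. Since $M^l$ is the
least cell in $M$, we have $\ell(Q)=M^l$ exactly when $Q\subseteq M$ and
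$Q\le z*M^l$. This proves the first claim. The second follows from (D2) and
$\delta_z=\cofib(\colim_{z'<z}y_{z'}\to y_z)$.
\end{proof}

\subsection{Sections and latching maps}

Fix $I$. Let $\cY$ be a $\Comp(N)$-diagram of pointed categories with finite
colimits, whose functors have left adjoints. A \emph{section} of $\cY$ is a
natural transformation $b\colon\sD(I,-)\to\cY$ of $\Comp(N)$-diagrams. It consists
of objects $b(J,x)\in\cY_J$, functorial in $x$, with
$b(J',x)\simeq\Delta b(J,x)$. It need not commute with $\mu$.

Order all cells with source $I$ by $(J',x')\le(J,x)$ if $J'\subseteq J$ and
$x'\le x$. Put
\[
\Lambda(J,x)=\{(J',x'): J'\subseteq J,\ x'<x\}.
\]
The \emph{latching map} of $b$ at $(J,x)$ is
\begin{equation}\label{eq:latch}
\colim_{(J',x')\in\Lambda(J,x)}\mu\,b(J',x')\longrightarrow b(J,x).
\end{equation}

\begin{lemma}\label{lem:reedy}
Evaluation $b\mapsto b(I,w_I)$ has a fully faithful left adjoint. Its image
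consists of the sections whose latching maps at $(L(x),x)$ are invertible for all
$x\ne w_I$.
\end{lemma}
\begin{proof}
View $\cY$ as a biCartesian fibration over the subsets of $S$. A section is a lift
of the poset of cells that sends the edges $(J',x)\to(J,x)$ to Cartesian edges.
Adjoin the elements $x$ one at a time, along a linear extension of the Bruhat
order. The first step gives $\cY_I$. At each later step, first adjoin $(L(x),x)$
and then the other cells $(J,x)$. The second extension is required to be a
relative right Kan extension, so it is unique \cite[4.3.2.15]{HTT}. For the first,
restriction has a fully faithful left adjoint, the relative left Kan extension.
Its image is defined by the invertibility of \eqref{eq:latch}.
\end{proof}

Left Kan extension along $\sZ\to\sD$ gives an exact functor
$\pi\colon\cF\to\cD$. On all pointed presheaves, $\pi$ has a right adjoint
$\sigma$, given by restriction. This right adjoint preserves colimits.

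\begin{prop}\label{prop:sigma}
\leavevmode
\begin{enumerate}[itemsep=0pt]
\item $\Delta\circ\sigma F\simeq\sigma(\Delta*F)$ and
$\sigma F\circ\mu\simeq\sigma(F*\mu)$.
\item $\sigma y_{w_I}\simeq\id_I$, and the latching maps of the section $\sigma y$
at $(L(x),x)$ are invertible for $x\ne w_I$. In particular $\sigma$ takes $\cD$ to
$\cF$.
\item The counit $\pi\sigma\to\id$ is invertible, so $\sigma$ is fully faithful.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The functor $\pi$ commutes with $\mu\circ-$ and with $-\circ\Delta$. Pass to
right adjoints.

(2) Let $\cY_J$ be the category of all pointed presheaves on $\sZ(I,J)$, and let
$h\colon\sZ(I,-)\to\cY$ be the Yoneda functor. By (1), $\sigma y$ is a section.
For each $J$ it is the left Kan extension of $h$ along $\sZ(I,J)\to\sD(I,J)$, and
$\Delta$ preserves colimits. Thus for any section $b$, with pullback $\phi$ to
$\sZ(I,-)$, we have $\Map(\sigma y,b)\simeq\Map(h,\phi)$. Both spaces are formed
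among transformations of $\Comp(N)$-diagrams.

Let $\mathcal C_J$ be the category of triples $(Z,Y,f\colon Y\to\phi Z)$ with
$Z\in\sZ(I,J)$ and $Y\in\cY_J$. The functors $\Delta$ act componentwise. They have
the left adjoints
\[
(Z,Y,f)\longmapsto(\mu Z,\ \mu Y,\ \mu Y\to\mu\phi Z\to\phi\mu Z),
\]
where the last map is the mate of $\phi\Delta\simeq\Delta\phi$. So
$\mathcal C\to\sZ(I,-)\times\cY$ is a conservative transformation of functors on
$\sZ$. The space $\Map(h,\phi)$ is the space of lifts of $(\id,h)$ to
$\mathcal C$. By conservativity each such lift commutes with $\mu$, so it is a
transformation on $\sZ$. The Yoneda lemma now gives
$\Map(h,\phi)\simeq\Map(\id_I,b(I,w_I))$. Hence $\sigma y$ is the value at $\id_I$
of the left adjoint in Lemma \ref{lem:reedy}. Finiteness of $\sigma y_x$ follows
by induction on $x$.

(3) We check that the tautological section $y$ of $\cD(I,-)$ satisfies the same
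latching conditions. Let $J=L(x)$ with $x\ne w_I$. At $Q\in\sD(I,J)$, the source
of \eqref{eq:latch} is the classifying space, with a disjoint base point, of
\[
\{(J',x')\in\Lambda(J,x): Q\le w_J*x'\}.
\]
This poset is empty unless $Q\le x$. If $Q\le x$, let $q$ be the shortest element
of $Q$. Then $q*w_I<x$ by (D3), and $(\emptyset,q*w_I)$ is a least element by
(D1). So the latching map is invertible. The counit $\pi\sigma y\to y$ is
therefore a map between sections in the image of the left adjoint of
Lemma \ref{lem:reedy}. It is invertible at $(I,w_I)$, hence everywhere. Both $\pi$
and $\sigma$ preserve colimits, which finishes the proof.
\end{proof}

\begin{defi}
The \emph{standard morphism} of a cell $M$ is $T_M=\sigma\delta_M$. We write
$\eta_Y\colon Y\to\sigma\pi Y$ for the unit.
\end{defi}

By Proposition \ref{prop:sigma}, the morphisms $\id$, $\Delta$ and $\mu$ are the
standard morphisms of the cells containing $1\in W$. Also, $\eta$ is invertible on
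$\Delta\mu$.

\begin{exa}
Let $N=2$ and $I=\emptyset$. The cells are $(\emptyset,1)$, $(\emptyset,s)$ and
$(\{s\},s)$, and $\sigma y$ takes the values $\id$, $\Delta\mu$ and $\mu$ on them.
Thus $T_{(\emptyset,s)}=\cofib(\id\to\Delta\mu)$ is the usual twist.
\end{exa}

\section{Categorical Mackey relations}

In this section $X\colon\cF\to\cV$ is an exact functor to a locally stable
$2$-category. Put $e(Y)=\cofib X(\eta_Y)$, and call $Y$ \emph{standard for $X$} if
$e(Y)=0$. The functor $e$ preserves finite colimits and kills the image of
$\sigma$. If $f\colon Y\to Y'$ is inverted by $\pi$, there is a cofiber sequence
$\cofib X(f)\to e(Y)\to e(Y')$. In particular, a standard factor $Y$ of a
composite can be replaced by $\sigma\pi Y$ without changing $e$. We write $\sim$
for such a replacement or its inverse.

\begin{defi}
The \emph{Mackey relation} of $M\in\sD(I,J)$ states that
$\sigma y_z\circ T_{M^l}$ is standard for all cells $z$ in $W_J$ with source
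$K_M$. It holds trivially if $M$ is a left core.
\end{defi}

By Lemma \ref{lem:conv}, it implies $T_zT_{M^l}\sim T_{z*M^l}$, and in particular
$\mu T_{M^l}\sim T_M$. Its transpose concerns the composites
$T_{M^r}\circ\sigma y_z$ with $z$ in $W_I$.

\begin{thm}\label{thm:mackey}
The following are equivalent:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $X$ sends all defects to zero.
\item $X$ satisfies all Mackey relations.
\end{enumerate}
In this case the transposed relations hold as well, and each twist is standard,
with $\pi\Theta=\delta_M$ for the cell $M$ that exchanges the two blocks.
\end{thm}

We first reduce the Mackey relations to latching maps, and then compare these with
the cubes \eqref{eq:cube}.

\subsection{Reduction to latching maps}

For a cell $M$ that is not a left core, let $D_M\in\cF$ be the cofiber of the
latching map of $\sigma y$ at $M$. Let $\mathrm H(x)$ be the statement that
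$X(D_M)=0$ for all such cells $M=(J,x)$, with arbitrary source. By
Proposition \ref{prop:sigma}, $D_{(L(x),x)}=0$ always holds.

\begin{lemma}\label{lem:transfer}
Let $M=(J,x)$. Let $(J_1,z)$ be a cell in $W_J$ with source $K_M$ that is not a
left core, and put $x_1=z*M^l$. Suppose that $\sigma y_{z'}T_{M^l}$ is standard
for all cells $(J',z')$ with $z'<z$. Then there is a cofiber sequence
\[
X(D_{(J_1,z)}T_{M^l})\longrightarrow X(D_{(J_1,x_1)})\longrightarrow
e(\sigma y_z\,T_{M^l}).
\]
\end{lemma}
\begin{proof}
Let $U$ be the set of cells $(J',x')$ with $J'\subseteq J$ and $x'\le x$ that are
not contained in $M$. It is a lower set. Put
$b_U(J',x')=\sigma(1_{U\cap\{\le x'\}})$. This section maps to $\sigma y$, and we
denote the cofiber by $b_M$.

The latching map of $b_U$ at $(J_1,x_1)$ is invertible. To see this, consider the
diagram $\mu b_U$ on $\Lambda(J_1,x_1)\cup\{(J_1,x_1)\}$. In the poset of elements
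of $U$ below a given $(J',x')$, those with target $J'$ are cofinal, since
$(J'',x'')\mapsto(J',w_{J'}*x'')$ is left adjoint to their inclusion. The colimit
over them is $\mu b_U(J',x')$. So the diagram is left Kan extended from
$U\cap\Lambda(J_1,x_1)$, and both sides of the latching map are its colimit over
this subposet.

It follows that $D_{(J_1,x_1)}$ is also the cofiber of the latching map of $b_M$.
As $b_M$ vanishes on the lower set $U$, the colimit in that map can be taken over
the complement of $U$. By (D2) the complement is $\Lambda(J_1,z)$, and by
Lemma \ref{lem:conv} the section $b_M$ becomes
$z'\mapsto\sigma(y_{z'}*\delta_{M^l})$. Now $\eta$ is a map to this section from
$z'\mapsto\sigma y_{z'}T_{M^l}$, and $X$ inverts it for $z'<z$. Comparing the
cofibers of the two latching maps gives the sequence.
\end{proof}

\begin{lemma}\label{lem:equiv}
Suppose that $M=(J,x)$ is not a left core, and that $\mathrm H(x')$ holds for all
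$x'<x$.
\begin{enumerate}[itemsep=0pt]
\item The following are equivalent: $X(D_M)=0$; the composite $\mu T_{M^l}$ is
standard; the Mackey relation of $M$ holds.
\item If these hold and $w_J<x$, then $X(D_{(J',x)})=0$ for every $J'\subseteq J$
for which $(J',x)$ is not a left core.
\end{enumerate}
\end{lemma}
\begin{proof}
We show by induction that $\sigma y_zT_{M^l}$ is standard for $z<w_J$. By
Proposition \ref{prop:sigma}(1), it suffices to treat the cell $(L(z),z)$. For
$z=w_{K_M}$ the claim is clear. Otherwise apply Lemma \ref{lem:transfer} with
$J_1=L(z)$, which is possible by (D3). Its first term always vanishes, and its
second term vanishes by $\mathrm H(z*M^l)$.

Next take $z=w_J$ and $J_1=J$. Then $\sigma y_z=\mu$, and again the first term
vanishes. So $X(D_M)\simeq e(\mu T_{M^l})$, which proves (1). For (2), take
$z=w_J$ and $J_1=J'$. The first term vanishes by $\mathrm H(w_J)$, and the third
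by the Mackey relation.
\end{proof}

By induction on $x$, condition (b) of the theorem is equivalent to the validity of
$\mathrm H(x)$ for all $x$.

\subsection{Comparison with the Beck--Chevalley cubes}

\begin{lemma}\label{lem:cube}
Let $K,s,t,I,J$ be as in \S\ref{sec:axioms}, and let $M=(J,w_K)\in\sD(I,J)$.
Suppose that all Mackey relations and their transposes hold for the cells
$(J',x')$ with $x'<w_K$.
\begin{enumerate}[itemsep=0pt]
\item If $\Theta=\Theta(K,s,t)$ is a twist, then $M$ is a left and a right core,
$\Theta$ is standard, and $\pi\Theta=\delta_M$.
\item If $\Theta$ is a defect, then $M$ is neither a left nor a right core. The
following are equivalent: $X(\Theta)=0$; the composite $\mu T_{M^l}$ is standard;
the composite $T_{M^r}\Delta$ is standard.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $s,t$ lie in different blocks. Then $M^l=\Delta$ and $M^r=\mu$. The
Beck--Chevalley map $\mu\Delta\to\Delta\mu$ is inverted by $\pi$ and has standard
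target. This proves the claim in that case.

Otherwise the cells in $W_K$ form a chain $M_0<\dots<M_m=M$, where $M_r$ has the
submatrix $\left(\begin{smallmatrix}i_r&k_r\\ j_r&l_r\end{smallmatrix}\right)$. We
have $j_m,k_m>0$. Both $i_m$ and $l_m$ vanish for a twist, and exactly one of them
vanishes for a defect. This gives the assertions on cores.

The image of $Y'_A$ in $\sD$ is $M_0$. The image of $Y_A$ is $M_{\min A}$, or
$M_m$ if $A$ is empty. Apply $\pi$ to the cube \eqref{eq:cube} and evaluate at
$M_r$. The result is $S^0$ on a face containing the terminal vertex, and trivial
elsewhere. For $r=0$ this face is the whole cube, and for $r\ge1$ it consists of
the $Y_A$ with $A\subseteq E\cap\{r,\dots,m\}$. It is a single vertex only for a
twist and $r=m$. Hence $\pi\Theta=\delta_M$ for a twist, and $\pi\Theta=0$ for a
defect.

For $r\in E$, the vertices with $\max A=r$ form a face. This face is the cube of
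the twist $\Theta(K_r,s,t)$, composed with $\Delta$ on the right and $\mu$ on the
left. Thus $e(\Theta)$ is an iterated extension of shifts of
\[
e(Y_\emptyset),\qquad e(Y'_\emptyset),\qquad
e(\mu\,\Theta(K_r,s,t)\,\Delta)\quad(r\in E).
\]
The first term vanishes because $Y_\emptyset=\Delta\mu$. The second vanishes
because $Y'_\emptyset=\mu T_{M_0^l}$ and $M_0<M$. By induction on $K$, the twist
$\Theta(K_r,s,t)$ is standard, and its cell is the right core of $M_r^l$. The
longest element of $M_r^l$ is below $w_K$, so the transposed relation of $M_r^l$
gives
\[
\mu\,\Theta(K_r,s,t)\,\Delta\sim\mu T_{M_r^l}.
\]
For $r<m$ this is standard by hypothesis, which proves (1). For a defect we
conclude that $\Theta$ is standard, that is $X(\Theta)=0$, if and only if
$\mu T_{M^l}$ is standard. Replacing the factor $\mu\,\Theta(K_m,s,t)$ instead
gives the same conclusion with $T_{M^r}\Delta$.
\end{proof}

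\begin{proof}[Proof of Theorem \ref{thm:mackey}]
Assume (a) or (b). We prove $\mathrm H(x)$ and its transpose by induction on the
length of $x$. When $x=w_K$, we also prove that $X$ kills the defects
$\Theta(K,s,t)$. Together with Lemma \ref{lem:cube}(1), this gives all assertions.

If $x$ is not of the form $w_K$, apply Lemma \ref{lem:equiv}(2) with $J=L(x)$. So
let $x=w_K$, and let $M=(J,w_K)\in\sD(I,J)$ not be a left core. Then $I$ is a
proper subset of $K$. The case $J=K$ is automatic. By Lemma \ref{lem:equiv}(2), we
may assume that $J$ is a maximal proper subset of $K$.

First let $I$ be maximal too. By Lemmas \ref{lem:equiv} and \ref{lem:cube}, the
vanishing of the defect, the Mackey relation of $M$, and the transposed relation
of $M$ are equivalent. One of them holds by assumption, so all three hold.

Now let $I$ be arbitrary. Choose a row of $M$ with at least two nonzero entries,
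and a cut $s\in K\setminus I$ between two of them. Split the row at $s$ to obtain
a cell $M^\flat$, which has the same left core as $M$. Let $Q$ and $Q^\flat$ be
the cells with source $K\setminus\{s\}$ that contain $M$ and $M^\flat$. The right
cores $Q^r$ and $Q^{\flat r}$ have the same source. They differ only by the
splitting of the chosen row, so they have the same left core. By the transpose of
(D2), there is a cell $z$ in $W_{K\setminus\{s\}}$ with
\[
M^\flat=Q^{\flat r}*z,\qquad M=Q^r*z .
\]
The cell $Q$ is not a left core, so by Lemma \ref{lem:cube} it is not a right
core. Hence the longest elements of $M^\flat$, $Q^\flat$, $Q^{\flat r}$ and $Q^r$
are all below $w_K$. The induction hypothesis gives
\[
\mu T_{M^l}\ \sim\ \mu T_{M^\flat}\ \sim\ \mu T_{Q^{\flat r}}T_z\ \sim\
\mu T_{(Q^r)^l}T_z\ \sim\ T_{Q^r}T_z .
\]
The last composite is standard by the transposed relation of $Q$, which was proved
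in the previous paragraph. Lemma \ref{lem:equiv} now gives $\mathrm H(w_K)$.
Transposing the argument gives the transposed statement.
\end{proof}

\subsection{Recognizing schobers}

Let $b$ be a section of $J\mapsto\cV(X_I,X_J)$. It extends by finite colimits to
$\cD(I,-)$, compatibly with $\Delta$. The inclusion
$\delta_{M^l}\to\Delta*\delta_M$ therefore induces a map
\begin{equation}\label{eq:theta}
\mu\,b(\delta_{M^l})\longrightarrow b(\delta_M).
\end{equation}

\begin{prop}\label{prop:criterion}
Suppose that for each $I$ there is a section $b$ with $b(I,w_I)\simeq\id$, such
that \eqref{eq:theta} is invertible for all $M$. Then $X$ sends all defects to
zero, and $X(T_M)\simeq b(\delta_M)$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:reedy} and Proposition \ref{prop:sigma}, there is a map
$f\colon X\sigma y\to b$ that is invertible at $(I,w_I)$. For the section
$X\sigma y$, the map \eqref{eq:theta} is invertible exactly when $\mu T_{M^l}$ is
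standard. We show by induction on $x$, for all $I$, that $f$ is invertible at the
cells $(J,x)$ and that $\mathrm H(x)$ holds.

Let $x\ne w_I$ and $M=(L(x),x)$. Since $D_M=0$, Lemma \ref{lem:equiv} shows that
\eqref{eq:theta} is invertible for $X\sigma y$. By induction $f$ is invertible on
$\delta_{M^l}$. So it is invertible on $\delta_M$, then on $y_x$, and then at all
cells $(J,x)$. The hypothesis on $b$ now shows that $\mu T_{Q^l}$ is standard for
every $Q=(J,x)$. Lemma \ref{lem:equiv} gives $\mathrm H(x)$, and
Theorem \ref{thm:mackey} applies.
\end{proof}

\section{The braiding}

\subsection{Rigidity before stabilization}

Let $\cA$ be the locally pointed $2$-category obtained from $\cF$ by inverting
$\eta_Y$ for all the composites $Y=\sigma y_zT_{M^l}$ in the Mackey relations.
Explicitly, localize all pointed presheaves on $\sZ(I,J)$ at the whiskerings of
these maps, and take the closure of the representables under finite colimits. By
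Theorem \ref{thm:mackey} there is an exact functor $u\colon\cA\to\fP$, and it
takes the standard morphism of an exchange of adjacent blocks to the corresponding
twist.

\begin{lemma}\label{lem:rigid}
In $\cA$ we have $\Map(T_M,T_M)\simeq S^0$. So every nonzero endomorphism of $T_M$
is invertible, and the space of automorphisms of $T_M$ is contractible.
\end{lemma}
\begin{proof}
The functor $\pi$ inverts each $\eta_Y$, and hence its whiskerings. By adjunction
the presheaves $\sigma F$ are local. As $\sigma$ is fully faithful, the space in
question is $\Map(\delta_M,\delta_M)=S^0$.
\end{proof}

A left core from $I$ to $J$ is the same as a function $f$ from the blocks of $J$
to the blocks of $I$, such that each block has the total size of its preimages.
We write $T_f$ for its standard morphism. If $f$ is monotone, then $T_f=\Delta$.
We say that $g$ \emph{inverts} the blocks $p<p'$ if $g(p)>g(p')$.

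\begin{lemma}\label{lem:product}
Let $f$ and $g$ be composable left cores. Suppose that each pair of blocks
inverted by $g$ is inverted by $f\circ g$. Then $T_gT_f\simeq T_{f\circ g}$ in
$\cA$.
\end{lemma}
\begin{proof}
For monotone $g$ this is Proposition \ref{prop:sigma}(1). Suppose next that $g$
exchanges two adjacent blocks. Then $f$ is strictly increasing on them, so $f$ is
the left core of the cell obtained by merging the two rows. The claim follows from
the Mackey relation of that cell and Lemma \ref{lem:conv}. For a general
non-monotone $g$, write $g=g'\circ\tau$, where $\tau$ exchanges two adjacent
blocks inverted by $g$. Induction on the number of inversions gives
$T_gT_f\simeq T_\tau T_{g'}T_f\simeq T_\tau T_{f\circ g'}\simeq T_{f\circ g}$.
\end{proof}

\begin{cor}\label{cor:filtration}
In a schober, $\Delta\mu\colon X_I\to X_S\to X_J$ is filtered by the poset
$\sD(I,J)$. The subquotient at $M$ is $\mu\circ T\circ\Delta$, where $T$ is the
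composite of twists that rearranges the nonzero entries of $M$ from column order
to row order.
\end{cor}
\begin{proof}
The filtration is $x\mapsto X(\sigma y_x)$, and its subquotients are the $X(T_M)$.
Apply the Mackey relation of $M$, and then Lemma \ref{lem:product} to $M^l$.
\end{proof}

\begin{lemma}\label{lem:parabolic}
Let $\iota\colon\Comp(n)\to\Comp(N)$ add fixed blocks on the left and on the
right. Then $\iota$ extends to an exact functor between the degree $n$ and degree
$N$ parts of $\cA$, and $\iota T_M\simeq T_{\iota M}$.
\end{lemma}
\begin{proof}
Write $\iota(I)=I\sqcup H$. On $\sD$ the induced functor is $x\mapsto xw_H$, which
embeds each poset of cells as a lower set. On $\cD$ it is therefore extension by
the base point. The poset $\Lambda(L(x)\sqcup H,xw_H)$ is the product of
$\Lambda(L(x),x)$ with the poset of subsets of $H$, and
$\Lambda(L(x),x)\times\{H\}$ is cofinal in it. By
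Proposition \ref{prop:sigma}(2) and induction on $x$, the natural map
$\iota\sigma y_x\to\sigma\iota y_x$ is invertible in $\cF$. So $\iota$ commutes
with $\sigma$, $\pi$ and $\eta$. It also preserves left cores, and hence the
defining relations of $\cA$.
\end{proof}

\subsection{The action of the complete graph operad}

An element of $\sG(k)$ consists of a linear order on $\{1,\dots,k\}$ and a label
$1$ or $2$ on each two-element subset. We put $\gamma\le\gamma'$ if each pair
either keeps both its order and its label, or has its label raised from $1$ to
$2$. Substitution makes $\sG$ an operad in posets. Its realization is an
$\EE_2$-operad \cite{Be}; see also \cite{BM}. The elements with all labels $1$
form the associative operad. The feature we need is that \emph{along a chain in
$\sG(k)$, each pair changes its order at most once}.

\begin{defi}
Let $\gamma=(\gamma_0\le\dots\le\gamma_m)$ be a chain in $\sG(k)$. An
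\emph{operation of type $\gamma$} is a functor $F\colon[m]\times\cA^k\to\cA$,
exact in each variable, together with identifications of the objects
$F(j;I_1,\dots,I_k)$ with the concatenations of the $I_p$ in the order $\gamma_j$.
We require the following property: for all $j\le j'$ and all left cores $f_p$, the
$1$-morphism $F(j\le j';T_{f_1},\dots,T_{f_k})$ is equivalent to
$T_{f_1\sqcup\dots\sqcup f_k}$. Here the source blocks are arranged according to
$\gamma_j$, and the target blocks according to $\gamma_{j'}$.
\end{defi}

\begin{prop}\label{prop:operations}
The space of operations of type $\gamma$ is contractible.
\end{prop}
\begin{proof}
We first construct the restriction $G\colon[m]\times\Comp^k\to\cA$. The definition
assigns a left core to each arrow of $[m]\times\Comp^k$, compatibly with
composition of functions. Blocks inverted by such a left core come from two
different factors, and these change order at most once along $\gamma$. So
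Lemma \ref{lem:product} applies to every composable pair of arrows. By
Lemma \ref{lem:rigid}, each arrow is thereby assigned a contractible component of
a space of $1$-morphisms of $\cA$. These components contain the identities and are
closed under composition. They form a Segal space that maps to $\cA$ and is
equivalent to the nerve of $[m]\times\Comp^k$. Hence $G$ exists, and the space of
choices is contractible.

By Lemma \ref{lem:multi}, $G$ has at most one extension, and we check the two
conditions for its existence. With all but one variable fixed, the uniqueness just
proved identifies $G$ with a functor $\iota$ as in Lemma \ref{lem:parabolic}. This
gives (i).

For (ii), consider a naturality square $T_{f'}\Delta\simeq\Delta T_f$, where
$\Delta$ refines the $p$-th factor and $f,f'$ come from an arrow in another
variable. Both $f$ and $f'$ restrict to the identity on the blocks of the $p$-th
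factor. So $f'$ is the left core of $M=\mu*f'$, and $\mu T_{f'}\simeq T_M$ by the
Mackey relation. Moreover $M$ is the only cell with its source and target that is
contained in $f$. So $T_f\mu\simeq T_M$ by Proposition \ref{prop:sigma}(1). Taking
mates is an equivalence of pointed spaces
\[
\Map(T_{f'}\Delta,\Delta T_f)\simeq\Map(\mu T_{f'},T_f\mu).
\]
The naturality square is an equivalence between nonzero objects. Its mate is thus
a nonzero endomorphism of $T_M$, and is invertible by Lemma \ref{lem:rigid}.

It remains to check that the extension $F$ has the required values. Write
$F(j\le j';T_{f_1},\dots,T_{f_k})$ as the composite of the $k$ morphisms
$\iota T_{f_p}\simeq T_{\iota f_p}$, followed by the permutation of factors
$G(j\le j')$. Lemma \ref{lem:product} identifies this composite with
$T_{f_1\sqcup\dots\sqcup f_k}$.
\end{proof}

\begin{thm}\label{thm:braided}
The $2$-category $\fP$ is $\EE_2$-monoidal, with braiding $T_{ab}$, and
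$\Comp\to\fP$ is monoidal. For every locally stable monoidal $\cV$, the space of
exact monoidal functors $\fP\to\cV$ is the space of factorizing families in $\cV$.
The same holds for $\fP^{\fr}$ and framed families.
\end{thm}
\begin{proof}
The argument is the same for $\fP$ and $\fP^{\fr}$.

\emph{Descent of operations.} Let $F$ be an operation of type $\gamma$, with
restriction $G$. In each variable $uG$ is a restriction of the universal schober
along some $\iota$, and is therefore a schober. Its mates are invertible already
in $\cA$. By Lemma \ref{lem:multi}, there is a contractible space of functors
$F'\colon[m]\times\fP^k\to\fP$, exact in each variable, equipped with an
equivalence $F'\circ(\id\times u^k)\simeq uF$.

\emph{The operad action.} Consider the diagrams of $2$-categories
\[
\mathbf X=(\operatorname{Ob}\Comp\to\cA\to\fP),\qquad
\mathbf I_m=(\{0,\dots,m\}\to[m]\to[m]).
\]
The spaces $\End_m(k)=\Map(\mathbf I_m\times\mathbf X^k,\mathbf X)$ form an
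$\infty$-operad, namely the endomorphism operad of $\mathbf I_m\times\mathbf X$
over $\mathbf I_m$. It is simplicial in $m$. Let $N_m\sG$ be the operad of chains
of length $m$, and let $\mathcal O_m\subseteq N_m\sG\times\End_m$ consist of the
triples $(\gamma,F,F')$ just described. This is a union of components in each
arity. By the definition of types, it contains the identity and is closed under
operadic composition, permutations and simplicial operators.

By Proposition \ref{prop:operations}, the projection
$\mathcal O_\bullet\to N_\bullet\sG$ is an equivalence. We obtain a map of
simplicial $\infty$-operads
\[
N_m\sG(k)\longrightarrow\Map([m]\times\fP^k,\fP).
\]
By Lemma \ref{lem:product} and Theorem \ref{thm:mackey}, the arrows of $[m]$ act
by composites of twists, which are invertible. The functors that invert the arrows
of $[m]$ form a constant simplicial suboperad, whose value is the endomorphism
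operad of $\fP$. Geometric realizations of one-colored $\infty$-operads are
computed in each arity. So we obtain a map
$\EE_2\simeq|N_\bullet\sG|\to\End(\fP)$.

The space $|\sG(2)|$ is a circle. One of its halves is the path
$(12;1)\le(21;2)\ge(21;1)$, where we list order and label. On the objects $a,b$
its first arrow acts by $T_{ab}$ and its second by the identity. So the braiding
is $T_{ab}$.

\emph{The universal property.} For $m=0$ and $\gamma$ in the associative operad,
the functor $G$ is concatenation followed by $\Comp\to\cA$, up to contractible
choice. So for this suboperad we can insert $\Comp$ into the diagram $\mathbf X$
without changing the space of operations. This makes $\Comp\to\fP$ monoidal.

Let $X\colon\Comp\to\cV$ be a factorizing family. It has a unique exact extension
$X\colon\fP\to\cV$. By Lemma \ref{lem:multi}, equivalences between functors
$\fP^k\to\cV$ that are exact in each variable are the same as equivalences between
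their restrictions to $\Comp^k$. Hence, for such operations, the endomorphism
operad of $\Comp\to\fP\to\cV$ is the fiber product of those of $\Comp\to\fP$ and
$\Comp\to\cV$ over that of $\Comp$. The monoidal structure of $X$ therefore
extends to $\fP$, uniquely up to contractible choice. Conversely, an exact
monoidal functor on $\fP$ restricts to a factorizing family.
\end{proof}

Applying the theorem to \cite[Theorem 5.15]{DW}, we obtain the following.

\begin{cor}
The Soergel schobers are the image of the universal framed family under an exact
monoidal functor $\fP^{\fr}\to\mathrm{st}_{\mathbb Q}^{B\mathbb Z}$. It takes the
braiding $a\otimes b\to b\otimes a$ to the Rickard complex, shifted by
$\mathbf q^{ab}$.
\end{cor}

\section{Decategorification}

To compute $K_0(\fP)$ we need enough schobers to separate its elements.

\subsection{Nil-Coxeter schobers}

The following construction extends Segal's realization of an autoequivalence as a
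spherical twist \cite{Se}.

\begin{construction}
Fix a composition $\kappa$ of $N$ with $k$ parts, viewed as the weights of $k$
strands. For $\beta\in\Br_k$, let $\beta\kappa$ be the permuted composition. For
$v\in S_k$, let $\tilde v\in\Br_k$ be its positive lift. Let $\cN$ be the
$\mathbb Q$-linear category with set of objects $\Br_k$ and basis morphisms
$v\colon\beta\to\tilde v\beta$. The composite of two basis morphisms is their
product if lengths add, and zero otherwise.

For $I\subseteq S$, let $\cN_I\subseteq\cN$ have as objects the $\beta$ such that
$\beta\kappa$ refines $I$, and as basis morphisms the $v$ that preserve the blocks
of $I$. Let $X^\kappa_I$ be the derived $\infty$-category of $\cN_I$-modules, and
let $\Delta$ be restriction. For $J\subseteq I$, the category $\cN_I$ is free as a
right $\cN_J$-module on the \emph{shuffles}. These are the basis morphisms with
source in $\cN_J$ that are increasing on each block of $J$. So the left adjoint
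$\mu$ is ordinary induction.
\end{construction}

\begin{prop}\label{prop:nil}
The diagram $X^\kappa$ is a framed schober. The functors $\Delta$ and $\mu$, the
twists, the cotwists and their inverses preserve complexes whose total homology is
finite-dimensional.
\end{prop}
\begin{proof}
A basis morphism of $\cN$ from an object of $\cN_I$ to an object of $\cN_J$
determines a cell: record the total weight of the strands going from each block of
$I$ to each block of $J$. The morphisms with cell $M$ span an
$(\cN_J,\cN_I)$-bimodule $B_M$. Tensoring with $\bigoplus_{M\le x}B_M$ defines a
section $b$ with $b(I,w_I)=\id$ and $b(\delta_M)=B_M\otimes^L-$.

Each basis element of $B_M$ factors uniquely as a basis element of $B_{M^l}$
followed by a shuffle, and lengths add. The first factor is found by sorting the
strands within each block of $J$ according to their block of origin. Thus
$\cN_J\otimes_{\cN_{K_M}}B_{M^l}\cong B_M$. By Proposition \ref{prop:criterion}
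the defects vanish, and the twist exchanging two blocks is given by the
corresponding $B_M$. This is the bimodule of an isomorphism of categories, which
multiplies objects by the positive braid exchanging the two groups of strands. So
twists are invertible.

The cotwist of a block of $I$ is given by the total complex $C$ of the cube of
bimodules $\cN_I\otimes_{\cN_J}\cN_I$, where $J$ refines that block. This is a
nil-Coxeter version of the two-sided Coxeter complex of \cite{LS}. Fix an object
$\beta$. The term of $C(-,\beta)$ at $J$ is
$\bigoplus_v\cN_I(-,\tilde v^{-1}\beta)$, summed over the shuffles $v$ with target
$\beta$. Filter by the length of $v$. In the associated graded complex, the
summand of $v$ is a cube of identity maps. It is indexed by the sets of gaps
between the strands of the block that contain all descents of $v$. It is acyclic
unless $v$ is the longest permutation $v_0$ of these strands.

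Thus, on each connected component of $\cN_I$, the complex $C$ has a single
homology bimodule $H$, with $H(-,\beta)\cong\cN_I(-,\tilde v_0^{-1}\beta)$. By
symmetry, $H(\beta,-)\cong\cN_I(\tilde v_0\beta,-)$. A nonzero element of the line
$H(\beta,\tilde v_0\beta)$ is therefore a free generator on both sides. So $H$ is
the bimodule of an automorphism, and the cotwist is invertible. The finiteness
claims follow from these descriptions.
\end{proof}

\subsection{The Grothendieck category}

\begin{thm}\label{thm:K0}
There are isomorphisms of braided monoidal categories
$\fB\cong K_0(\fP)\cong K_0(\fP^{\fr})$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:braided}, $K_0(\fP)$ is braided. The classes of $\Delta$ and
$\mu$ are coassociative and associative. Corollary \ref{cor:filtration}, for
compositions with two parts, gives the bialgebra relation. So there are braided
monoidal functors $\fB\to K_0(\fP)\to K_0(\fP^{\fr})$, which are the identity on
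objects.

\emph{Fullness.} The locally full, locally stable subcategory of $\fP$ generated
by $\Delta$, $\mu$ and the inverse twists contains the universal schober. By the
universal property, it is all of $\fP$. Hence $\fB\to K_0(\fP)$ is full. For
$\fP^{\fr}$ we also need the inverse cotwists. The class of the cotwist of a block
of size $n$ is the alternating sum of the $\mu\Delta$ over all compositions of
$n$. Up to sign, this is the standard formula for the antipode of $\mathbf a_n$.
The antipode is invertible in $\fB$. Its inverse is the antipode of the connected
graded bialgebra obtained by reversing the braiding and composing $\mu$ with the
reversed braiding.

\emph{Faithfulness.} Fix compositions $\lambda$ and $\nu$ of $N$. The group
$\fB(\lambda,\nu)$ is spanned by the morphisms
\begin{equation}\label{eq:basis}
\lambda\xrightarrow{\ \Delta\ }\kappa\xrightarrow{\ \beta\ }\beta\kappa
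\xrightarrow{\ \mu\ }\nu ,
\end{equation}
where $\kappa$ refines $\lambda$, and $\beta$ is a braid on the parts of $\kappa$
such that $\beta\kappa$ refines $\nu$. Indeed, their span contains the generators.
It is closed under composition by the bialgebra relation and the naturality of the
braiding. It now suffices to show that the classes \eqref{eq:basis} are linearly
independent in $K_0(\fP^{\fr})$.

Suppose there is a nontrivial relation. Among the $\kappa$ that occur, choose one
with the least number $k$ of parts. The framed schober $X^\kappa$ defines an exact
functor on the degree $N$ part of $\fP^{\fr}$. Apply the relation to the simple
$\cN_\lambda$-module $\mathbb Q_1$ at $1\in\Br_k$. By Proposition \ref{prop:nil},
we may take Euler characteristics at each object, which gives an identity in
$\mathbb Z[\Br_k]$.

Restriction to $\kappa'$ kills $\mathbb Q_1$ unless $\kappa$ refines $\kappa'$. By
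minimality, only the terms with $\kappa'=\kappa$ survive. A braid $\beta$ takes
$\mathbb Q_1$ to $\mathbb Q_\beta$. Induction takes $\mathbb Q_\beta$ to a module
with character $\sum_v\tilde v\beta$, summed over shuffles. This is $\beta$ plus
braids of larger exponent sum. Such elements are linearly independent for distinct
$\beta$, a contradiction.
\end{proof}

\end{document}
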